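# Optimal matrix inversion from copies over infinite dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum machine learning often stores a matrix as a density operator $\rho$ and applies its inverse using copies of that state. We determine how many copies this takes. Let the spectrum of $\rho+\mu$ be bounded below by $\lambda$, that of $\rho$ be bounded above by $\Lambda$, and let $D$ bound the effective dimension $\mathrm{tr}\,\rho(\rho+\mu)^{-1}$. We prepare $(\rho+\mu)^{-1}|b\rangle$ to infidelity $\epsilon$ from $O\big(D/(\lambda\epsilon)+\Lambda\lambda^{-2}\ln(1/\epsilon)\big)$ copies of $\rho$ and $O\big(\Lambda^2\lambda^{-2}\ln(1/\epsilon)\big)$ copies of $|b\rangle$. Matching lower bounds show that both counts are optimal. The Hilbert space may be infinite dimensional, and no energy cutoff is needed. The result improves the $\tilde O(1/(\lambda^2\epsilon))$ cost of methods based on density matrix exponentiation. We also give a heralded version for a single unknown input, whose success probability does not depend on $\epsilon$.

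## I. Introduction

Many learning tasks, including regression and least-squares classification, come down to solving a linear system. A quantum computer can prepare the solution as a state [1]. When the matrix is a covariance or kernel matrix, it is natural to supply it as copies of a density operator $\rho$ [2,3]. These copies are the data of the problem, and their number is its basic cost.

Lau, Pooser, Siopsis and Weedbrook [4] carried this approach over to continuous variables (CVs). They built an exponential swap gate for optical modes and used it to simulate evolution under $\rho$. Matrix inversion then follows from two squeezed ancillas and postselection, with a success rate $O(\epsilon^{3/2})$ at error $\epsilon$. Other ancilla states were considered later [5].

The evolution step is now well understood. Simulating $e^{i\rho t}$ to error $\epsilon$ takes $\Theta(t^2/\epsilon)$ copies [6]. Any algorithm making $Q$ queries to a block encoding of $\rho$ can be simulated with $O(Q^2\epsilon^{-1}\log^2(Q/\epsilon))$ copies [7], and even one query costs $\Omega(1/\epsilon)$ [8]. Query-optimal linear solvers [9,10] have $Q=O(\lambda^{-1}\log(1/\epsilon))$, where $\lambda$ is the smallest eigenvalue. This gives $\tilde O(1/(\lambda^2\epsilon))$ copies for a known right-hand side, the best general upper bound that we know of.

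Some limitations are also known. Verifying a solution by measurements on copies can require a number of copies of $|b\rangle$ quadratic in the condition number [11]. Coherent protocols have been separated from measure-and-prepare protocols for other tasks [12]. A recent unrefereed report [13] poses the copy complexity of unregularized inversion with a known right-hand side and announces a bound. We have not checked that bound, and it may overlap with special cases of our lower bounds.

Here we determine the copy complexity up to constant factors in all parameters. We do not simulate evolution under $\rho$. We couple the input to all copies at once and invert the coupling operator itself. The factor $1/\epsilon$ then multiplies only $D/\lambda$, and the condition number enters through a separate term that is logarithmic in $1/\epsilon$.

## II. Linear systems for continuous variables

*Encoding the problem —* Let $\rho$ be an unknown state and $b$ a unit vector on a separable Hilbert space $\mathcal H$, such as that of any number of optical modes. We are given numbers $0\le\mu\le\lambda\le\Lambda\le1$, with $\lambda>0$, and $D\ge1$. We are promised that

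$$
A\equiv\rho+\mu\ge\lambda,\qquad \rho\le\Lambda,\qquad \mathrm{tr}\,\rho A^{-1}\le D. \tag{1}
$$

The target is the normalized version $|\hat x\rangle$ of $x=A^{-1}b$. The infidelity of an output $\sigma$ is $1-\langle\hat x|\sigma|\hat x\rangle$. We write $\kappa=\Lambda/\lambda$.

For $\mu=0$ this is ordinary inversion, and $D$ is the dimension. In infinite dimensions $\rho$ has no bounded inverse, so we take $\mu=\lambda$. The quantity $\mathrm{tr}\,\rho A^{-1}$ is then the effective dimension of ridge regression [14].

The effective dimension never exceeds $1/\lambda$ or the rank of $\rho$, and it is often much smaller. For one mode with mean photon number $\bar n$, the eigenvalues beyond the $k$ largest sum to at most $\bar n/k$. The effective dimension is therefore at most $\min_k[k+\bar n/(k\mu)]\le1+2\sqrt{\bar n/\mu}$. For a thermal state of fixed temperature it is $O(\ln(1/\mu))$.

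*Collective swap operator —* Take a data register and $n$ copies of $\rho$. Let $S_j$ swap the data register with copy $j$, and define

$$
H=\mu+\frac1n\sum_{j=1}^nS_j,\qquad \eta=\sqrt{\frac{D}{n\lambda}}. \tag{2}
$$

The sum is a Jucys–Murphy element of the symmetric group [15]. It does not depend on $\rho$, but averaging $H$ over the copies gives $A$.

The operator $H$ is not close to $A$ in norm, and it may have negative or zero eigenvalues. Nevertheless, on the states that we use, it approximates $A$ with a *relative* error of order $\eta$. Appendix A makes this precise.

## III. Matrix inversion algorithms

*Heralded inversion —* We first treat the setting of Ref. [4], where one copy of $b$ is processed and success is flagged. Define

$$
G=g(H),\qquad g(h)=\frac{h}{\max\{h^2,\lambda^2/4\}}. \tag{3}
$$

Since $\|G\|\le2/\lambda$, the operator $\lambda G/2$ is a valid Kraus operator. We apply it and discard the copies.

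**Result 1.** Let $\epsilon\le1/150$ and $n\ge600D/(\lambda\epsilon)$. For every $\rho$ obeying (1) and every unknown $b$, this protocol succeeds with probability at least $\lambda^2\|x\|^2/5$. On success, its output is within trace distance $\epsilon$ of $|\hat x\rangle$. The same holds if $b$ is entangled with a reference system.

The proof is in Appendix B. An exact filter proportional to $A^{-1}$ has success probability at most $\lambda^2\|x\|^2$ when $\lambda$ is the bottom of the spectrum, even if $A$ is known. Thus the factor $\epsilon^{3/2}$ is removed, and only a constant factor is lost.

*Deterministic inversion —* The probability $\lambda^2\|x\|^2$ can be of order $1/\kappa^2$. Repeating the heralded protocol would then cost $\kappa^2D/(\lambda\epsilon)$ copies. The next result avoids this product.

**Result 2.** For $\epsilon\le1/2$ there is a protocol, without postselection, that prepares $|\hat x\rangle$ to infidelity $\epsilon$ for every $\rho$ obeying (1) and every unknown $b$. It uses

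$$
O\!\left(\frac{D}{\lambda\epsilon}+\frac{\Lambda}{\lambda^2}\ln\frac1\epsilon\right)\ \text{copies of }\rho
\quad\text{and}\quad
O\!\left(\kappa^2\ln\frac1\epsilon\right)\ \text{copies of }b. \tag{4}
$$

The idea is as follows. We apply a resolvent $V$ of $H$ with a normalization that would ordinarily be far too large. We follow it by a damping operator that acts *only on the registers to be discarded*. Such an operator cannot change the direction of the solution vector, but it can make the product a contraction. That it does so follows from an inequality

$$
VV^\dagger\le3T, \tag{5}
$$

where $T$ acts only on the discarded registers and has expectation value of order $\|x\|^2$. This inequality is a consequence of the algebra of swaps alone. It raises the success probability to a constant. Appendix C gives the construction and its proof.

*Optimality —* The lower bounds concern parameters for which the mean eigenvalue $1/D$ is not at an edge of the allowed range:

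$$
D\ge2\ \text{an integer},\qquad 2\lambda\le\frac1D\le\frac\Lambda2. \tag{6}
$$

**Result 3.** Assume (6), and let either $\dim\mathcal H=D$, or $\mu=\lambda$ and $\dim\mathcal H\ge D$. Consider any protocol that works under the promise (1) and uses $n$ copies of $\rho$.

(a) Suppose it succeeds with probability at least $p$ and has conditional infidelity at most $\epsilon\le p/480$. Then $n\ge pD/(240\lambda\epsilon)$, even if $b$ is known.

(b) If, in addition, it measures the copies and prepares its output from the classical outcome, then $n\ge pD\Lambda/(1920\lambda^2\epsilon)$.

(c) Suppose $\kappa\ge44$ and the protocol is deterministic with infidelity at most $\epsilon$. Then $n\ge\frac{\Lambda}{320\lambda^2}\ln\frac1{4\epsilon}$, even if $b$ is known. If $b$ is supplied as copies, their number is at least $\frac{\kappa^2}{680}\ln\frac1{4\epsilon}$, even if $\rho$ is known.

The proof is in Appendix D. For $\kappa<44$ the first term of (4) dominates the second. Hence, under the hypotheses of Result 3 and for $\epsilon\le1/480$, the optimal number of copies of $\rho$ is

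$$
n^\ast=\Theta\!\left(\frac{D}{\lambda\epsilon}+\frac{\Lambda}{\lambda^2}\ln\frac1\epsilon\right). \tag{7}
$$

For $\kappa\ge44$ the same protocol is also optimal in copies of $b$. At high accuracy, part (b) shows that it uses a factor $\Omega(\kappa)$ fewer copies than any method based on tomography.

## IV. Photonic implementation

The heralded protocol touches the optical data only through the controlled-swap gate of Ref. [4]. Prepare an index register in a uniform superposition of $j=1,\dots,n$, apply $S_j$ conditioned on the index, and undo the preparation. This is a block encoding of $H-\mu$ made of $n$ controlled register swaps. The same copies are used in every call.

A real polynomial of degree $d$, bounded by $1/2$ on $[-1,1]$, can be applied to a block-encoded Hermitian contraction with $O(d)$ calls [16, Theorem 56]. The function $\lambda g/8$ is bounded by $1/4$ and has Lipschitz constant $O(1/\lambda)$. Since $\lambda\|x\|\ge1/(2\kappa)$, it suffices to approximate this function to accuracy $O(\epsilon/\kappa)$. By Jackson's theorem, degree $O(\kappa/(\lambda\epsilon))$ is enough.

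Up to constant factors, Result 1 is therefore realized with $O(n\kappa/(\lambda\epsilon))$ controlled register swaps and gates on control qubits. No squeezed ancilla or photon-number cutoff is involved. The operators used in Result 2 are also functions of register permutations alone, but we do not analyze their gate cost.

## V. Discussion

Since one may always take $D\le1/\lambda$, the count (4) is never worse than $O(1/(\lambda^2\epsilon))$. This already removes the logarithms from the previous bound. The gain is polynomial when the effective dimension is small. For a state of constant rank and $\epsilon=\lambda$, the cost falls from $\tilde O(\lambda^{-3})$ to $O(\lambda^{-2}\ln(1/\lambda))$. The same cost is obtained for a thermal mode.

Our constants are not optimized, and we assume ideal gates. Result 1 holds in trace distance, whereas Result 2 is stated for infidelity. We leave open whether (7) also holds in trace distance.

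## Appendix A: Fluctuations of the collective swap

We count how many copies have left their initial state, as in the excitation expansion for mean-field bosons [17].

Purify each copy to a vector $\Omega$, and put $\Psi=\Omega^{\otimes n}$. The purifying systems serve only in the analysis. Let $\Pi_j=|\Omega\rangle\langle\Omega|_j$, $Q_j=1-\Pi_j$ and $\hat k=\sum_jQ_j$. Let $P_k$ project onto $\hat k\le k$, with $P_{-1}=0$.

Below, $\rho$ and $A$ act on the data register, so they commute with these projectors. All estimates remain valid in the presence of spectator systems. We assume $\eta\le1$, so that $1/n\le\lambda\eta^2\le\lambda$.

Direct evaluation gives

$$
\Pi_jS_j\Pi_j=\rho\,\Pi_j,\qquad \Pi_jS_jA^{-1}S_j\Pi_j=\mathrm{tr}(\rho A^{-1})\,\Pi_j. \tag{A1}
$$

The first identity implies

$$
\delta\equiv H-A=\frac{B+B^\dagger+C}{n},\qquad B=\sum_jQ_jS_j\Pi_j,\qquad C=\sum_jQ_j(S_j-\rho)Q_j. \tag{A2}
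$$

The operator $B$ raises $\hat k$ by one. The operator $C$ preserves $\hat k$, and $-2\hat k\le C\le2\hat k$.

**Lemma 1.** With $Y=A^{-1/2}\delta A^{-1/2}$,

$$
\|A^{-1/2}BP_k\|\le n\eta\sqrt{\lambda(k+1)}, \tag{A3}
$$

$$
\|A^{-1/2}\delta P_0\|\le\eta\sqrt\lambda,\qquad \|YP_0\|\le\eta,\qquad \|YP_1\|\le5\eta. \tag{A4}
$$

*Proof.* By (A1), $\|A^{-1/2}S_j\Pi_j\|\le\sqrt D$. For unit vectors $y=P_ky$ and $u=P_{k+1}u$,

$$
|\langle u,A^{-1/2}By\rangle|\le\sqrt D\sum_j\|Q_ju\|\le\sqrt{Dn\langle u,\hat ku\rangle}\le\sqrt{Dn(k+1)}.
$$

This is (A3). Since $\delta P_0=BP_0/n$, the first two bounds in (A4) follow. The three terms of (A2) contribute at most $\sqrt2\eta$, $\eta$ and $2\eta^2$ to $\|YP_1\|$. ∎

**Lemma 2.** If a function $f$ satisfies $|f(h)|\le1$ and $|hf(h)|\le\lambda$ for all real $h$, then

$$
\|f(H)A^{1/2}P_k\|\le4\sqrt{\lambda(k+1)}. \tag{A5}
$$

*Proof.* Apply $f(H)^\dagger$ to a unit vector and call the result $\psi$. Then $\|\psi\|\le1$ and $\|H\psi\|\le\lambda$. Put $a_k=\|A^{1/2}P_k\psi\|$. Equations (A2) and (A3) give

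$$
a_k^2=\langle P_k\psi,H\psi\rangle-\langle P_k\psi,\delta\psi\rangle\le\lambda+\sqrt{\lambda(k+1)}\,(a_k+a_{k+1})+2k\lambda .
$$

Here the terms containing $a_k$, $a_{k+1}$ and $2k\lambda$ come from $B$, $B^\dagger$ and $C$, respectively.

The number $u=\sup_ka_k/\sqrt{\lambda(k+1)}$ is finite. Dividing by $\lambda(k+1)$ gives $u^2\le2+(1+\sqrt2)u$, so $u\le4$. This bounds the adjoint of the operator in (A5). ∎

## Appendix B: Heralded inversion

Let $E=1-GH$. It is a function of $H$ with values in $[0,1]$, supported on $|H|\le\lambda/2$. Lemma 2 applies to $\lambda G/2$ and to $E$, giving

$$
\|GA^{1/2}P_k\|\le8\sqrt{(k+1)/\lambda},\qquad \alpha_k\equiv\|EA^{1/2}P_k\|\le4\sqrt{\lambda(k+1)}. \tag{B1}
$$

The second bound can be improved. From $A=H-\delta$,

$$
EA^{1/2}P_k=HEA^{1/2}P_kA^{-1}-EA^{1/2}P_{k+1}YP_k .
$$

Because $H$ has norm at most $\lambda/2$ on the range of $E$, the first term has norm at most $\alpha_k/2$. Hence $\alpha_k\le2\alpha_{k+1}\|YP_k\|$, and (A4) yields

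$$
\alpha_1\le70\,\eta\sqrt\lambda,\qquad \alpha_0\le140\,\eta^2\sqrt\lambda. \tag{B2}
$$

Put $y_0=x\otimes\Psi$ and $y_1=A^{-1}\delta y_0$. The vector $y_1$ lies in the sector $\hat k=1$. By (A4), $\|A^{1/2}y_1\|\le\eta\sqrt\lambda\,\|x\|$ and $\|y_1\|\le\eta\|x\|$. Using $GA=1-E-G\delta$ twice, we find

$$
G(b\otimes\Psi)=y_0-y_1+r,\qquad r=-Ey_0+Ey_1+G\delta y_1. \tag{B3}
$$

By (B2), the first two terms of $r$ have norms at most $140\eta^2\|x\|$ and $70\eta^2\|x\|$. For the third,

$$
\|G\delta y_1\|\le\|GA^{1/2}P_2\|\,\|YP_1\|\,\|A^{1/2}y_1\|\le70\eta^2\|x\|.
$$

Thus $\|r\|\le280\eta^2\|x\|$. For $\eta\le1/300$, this gives

$$
\|G(b\otimes\Psi)-x\otimes\Psi\|\le2\eta\|x\|. \tag{B4}
$$

Let $\sigma$ be the unnormalized state obtained from (B3) by tracing out the copies and their purifications. Since $P_0y_1=0$, the cross term between $y_0$ and $y_1$ vanishes in this trace. Therefore

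$$
\big\|\sigma-|x\rangle\langle x|\big\|_1\le(2\cdot280+4)\,\eta^2\|x\|^2 .
$$

The normalized output is within trace distance $564\eta^2$ of $|\hat x\rangle$. The success probability is $\lambda^2\,\mathrm{tr}\,\sigma/4\ge\lambda^2\|x\|^2/5$. The hypotheses of Result 1 give $\eta^2\le\epsilon/600\le300^{-2}$, which completes its proof.

## Appendix C: Deterministic inversion

### 1. An inequality for resolvents

Let $\gamma=1/(3\Lambda)$, and choose

$$
\eta\le\frac1{300},\qquad n\ge\frac{3\Lambda}{\lambda^2},\qquad N=\lceil9\kappa^2\rceil. \tag{C1}
$$

Take registers $l=0,1,\dots,N$, which will hold copies of $b$. Register $0$ is the output. Let $H_l$ be the operator (2) with register $l$ as the data register. All the $H_l$ use the same $n$ copies of $\rho$. Define

$$
\Gamma_l=(H_l-i\lambda)^{-1},\qquad V=\Gamma_0P_{\rm sym},\qquad T=\gamma^2+\frac1N\sum_{l=1}^N\Gamma_l^\dagger\Gamma_l, \tag{C2}
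$$

where $P_{\rm sym}$ is the symmetric projector on registers $0,\dots,N$. The operator $T$ does not act on register $0$.

**Lemma 3.** $VV^\dagger\le3T$.

*Proof.* Fix $l\ge1$, and let $S=S_{0l}$ swap registers $0$ and $l$. The operator $H_l+S/n$ is invariant under permutations of register $0$ and the copies of $\rho$. It therefore commutes with $H_0$. So do $\tilde\Gamma=(H_l+S/n-i\lambda)^{-1}$ and its adjoint.

The resolvent identity gives

$$
\Gamma_l^\dagger=\tilde\Gamma^\dagger(1+S\Gamma_l^\dagger/n),\qquad \tilde\Gamma=(1-\tilde\Gamma S/n)\Gamma_l .
$$

The first relation, together with $S\Gamma_0S=\Gamma_l$, implies

$$
\Gamma_0S\Gamma_0^\dagger=\Gamma_0\Gamma_l^\dagger S=\tilde\Gamma^\dagger\big(S\Gamma_l+\Gamma_0\Gamma_0^\dagger/n\big).
$$

All these resolvents have norm at most $1/\lambda$. The second relation thus gives $\|\tilde\Gamma y\|\le2\|\Gamma_ly\|$. Since $1/(n\lambda^2)\le\gamma$,

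$$
|\langle y,\Gamma_0S\Gamma_0^\dagger y\rangle|\le2\|\Gamma_ly\|\big(\|\Gamma_ly\|+\gamma\|y\|\big)\le3\|\Gamma_ly\|^2+\gamma^2\|y\|^2. \tag{C3}
$$

Now write $P_{\rm sym}=(N+1)^{-1}\big(1+\sum_{l\ge1}S_{0l}\big)P'$, where $P'$ symmetrizes registers $1,\dots,N$. The projector $P'$ commutes with $\Gamma_0$, $T$ and $\sum_lS_{0l}$, so it suffices to consider $y=P'y$.

The identity term contributes at most $\|y\|^2/(N\lambda^2)\le\gamma^2\|y\|^2$ to $\langle y,VV^\dagger y\rangle$. Adding the terms (C3), we obtain

$$
\langle y,VV^\dagger y\rangle\le\frac3N\sum_{l=1}^N\|\Gamma_ly\|^2+2\gamma^2\|y\|^2\le3\langle y,Ty\rangle. \qquad∎
$$

### 2. One round

A round consists of three steps, each with fresh copies.

1. Measure $T$ on two independent batches. Let $t^2$ be the sum of the two outcomes.
2. On a third batch, apply the Kraus operator $K_t=\frac12(T+t^2)^{-1/2}V$, and keep register $0$. By Lemma 3, $K_t$ is a contraction.
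3. Apply the Kraus operator $L=(1-i\lambda G)/3$ to register $0$ and $n$ further copies of $\rho$. Its norm is at most $\sqrt5/3$.

The round succeeds if steps 2 and 3 both succeed. It uses $4n$ copies of $\rho$ and $3N+1$ copies of $b$.

Let $z=(A-i\lambda)^{-1}b$ and $\zeta=\|z\|$. Since $A\le2\Lambda$, we have $\zeta\ge\gamma$. The resolvent identity reads $\Gamma_0(b\otimes\Psi)=z\otimes\Psi-\Gamma_0\delta(z\otimes\Psi)$. Lemma 2 with $f(h)=\lambda/(h-i\lambda)$, together with (A4), bounds the last term by $4\sqrt2\,\eta\zeta$. With $\Theta=b^{\otimes N}\otimes\Psi$, it follows that

$$
V(b\otimes\Theta)=z\otimes\Theta+e,\qquad \|e\|\le\xi\zeta,\qquad \xi\equiv6\eta\le\tfrac1{50}. \tag{C4}
$$

The same estimate for each $\Gamma_l$ gives

$$
\langle\Theta,T\Theta\rangle\le\gamma^2+(1+\xi)^2\zeta^2\le2.05\,\zeta^2. \tag{C5}
$$

*Step 1.* Let $F_s$ project onto $T\le s^2$. Lemma 3 gives $\|F_sV\|\le2s$. Applying $F_s$ to (C4) then shows that $\zeta\|F_s\Theta\|\le2s+\xi\zeta$. The event $t\le s$ requires both outcomes to be at most $s^2$, so

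$$
\Pr[t\le s]\le(\xi+2s/\zeta)^4. \tag{C6}
$$

By (C5) and Markov's inequality, $\Pr[t>5\zeta]\le1/5$. Together with (C6), this shows that $\zeta/4\le t\le5\zeta$ with probability at least $1/2$.

*Step 2.* Put $\varphi_t=K_t(b\otimes\Theta)$. Jensen's inequality gives $\|(T+t^2)^{-1/2}\Theta\|^2\ge1/(2.05\zeta^2+t^2)$. For $\zeta/4\le t\le5\zeta$, we therefore have

$$
\|\varphi_t\|\ge\tfrac12\big(27.05^{-1/2}-4\xi\big)\ge\tfrac1{20}.
$$

Let $P_z^\perp$ project register $0$ orthogonally to $z$. It commutes with $T$ and annihilates $z\otimes\Theta$. Hence, for every $t$,

$$
\|P_z^\perp\varphi_t\|^2\le\min\{1,\ \xi^2\zeta^2/(4t^2)\}.
$$

By (C6), the right side exceeds $v\in(0,1)$ with probability at most $(\xi+\xi/\sqrt v)^4\le16\xi^4/v^2$. Averaging over $t$ gives

$$
\mathbb E\,\|P_z^\perp\varphi_t\|^2\le\int_0^1\min\{1,16\xi^4/v^2\}\,dv\le8\xi^2. \tag{C7}
$$

*Step 3.* Let $M=(1-i\lambda A^{-1})/3$. Then $Mz=x/3$, and the singular values of $M$ lie in $[1/3,1]$. By (B4), every vector $\varphi$ on register $0$ and spectator systems satisfies $\|(L-M)(\varphi\otimes\Psi)\|\le\eta\|\varphi\|$. Consequently,

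$$
\|L(\varphi\otimes\Psi)\|\ge\tfrac14\|\varphi\|,\qquad \|P_x^\perp L(\varphi\otimes\Psi)\|\le\|P_z^\perp\varphi\|+\eta\|\varphi\|.
$$

Combining the three steps, a round succeeds with probability at least

$$
p_0=\tfrac12\cdot\tfrac1{400}\cdot\tfrac1{16}=\tfrac1{12800}.
$$

The joint probability that it succeeds and that its output is found orthogonal to $x$ is at most $16\xi^2+2\eta^2\le600\eta^2$.

### 3. Repetition

Later rounds are rarely reached, so they can be less accurate. Let $\beta=1-p_0$ and $J=\lceil p_0^{-1}\ln(2/\epsilon)\rceil$. Run rounds $\nu=0,\dots,J-1$ until one succeeds, with

$$
n_\nu=\left\lceil\max\left\{\frac{300^2D}{\lambda},\ \frac{3\Lambda}{\lambda^2},\ \frac{2400\,D\,\beta^{\nu/2}}{p_0\lambda\epsilon}\right\}\right\rceil .
$$

If all rounds fail, output any state. Every round obeys (C1), and round $\nu$ is reached with probability at most $\beta^\nu$. The infidelity is therefore at most

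$$
\beta^J+\sum_\nu\beta^\nu\,\frac{600D}{n_\nu\lambda}\le\frac\epsilon2+\frac{p_0\epsilon}{4(1-\sqrt\beta)}\le\epsilon .
$$

The total number of copies of $\rho$ is $O\big(D/(\lambda\epsilon)+JD/\lambda+J\Lambda/\lambda^2\big)$. The middle term is absorbed by the first. The number of copies of $b$ is $O(J\kappa^2)$. This proves Result 2.

## Appendix D: Lower bounds

### 1. A family of instances

Let $m=\lfloor D/2\rfloor$ and

$$
q=\min\{\Lambda-\lambda,\ 1-(D+m-1)\lambda\}.
$$

By (6), $q\ge\max\{2\lambda,\Lambda/4\}$. Choose $D$ orthonormal vectors $e_0,\dots,e_{D-1}$. Let $\rho_0$ have eigenvalue $q$ on $b=e_0$ and eigenvalue $2\lambda$ on $e_1,\dots,e_m$.

Spread the remaining weight $1-q-2m\lambda$ equally over the other $D-m-1$ vectors. This weight is at least $(D-m-1)\lambda$ by the definition of $q$. It is at most $(D-m-1)\Lambda$ because $(D-m)\Lambda\ge1$. All nonzero eigenvalues of $\rho_0$ thus lie in $[\lambda,\Lambda]$.

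For $\theta=\sum_{j=1}^m\theta_je_j$ with complex $\theta_j$, set

$$
\rho_\theta=\rho_0+c\big(|\theta\rangle\langle b|+|b\rangle\langle\theta|\big),\qquad c=2\lambda+\mu\le3\lambda. \tag{D1}
$$

Then $(\rho_\theta+\mu)(b-\theta)=(q+\mu-c\|\theta\|^2)\,b$, so the target is proportional to $b-\theta$.

For $\|\theta\|\le1/3$ the perturbation has norm at most $\lambda$. Hence $\rho_\theta$ obeys (1), and $\rho_\theta\ge\rho_0/2$. All inverses below are taken on the $D$-dimensional support.

### 2. Dependence on the accuracy

We adapt the van Trees argument [18] to a quantum output, using the right logarithmic derivative [19]. Marvian [20] used the same derivative to limit the purity of quantum outputs.

Let $\Phi$ be the trace-nonincreasing map describing success, with Kraus operators $K$. On the ball $\|\theta\|\le1/3$, take the probability density $\pi\propto(1-9\|\theta\|^2)^2$. Write

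$$
\omega=\pi\rho_\theta^{\otimes n},\qquad X_j=\frac{\partial\omega}{\partial\theta_j},\qquad \bar p=\int\mathrm{tr}\,\Phi(\omega)\ge p,
$$

where $\partial/\partial\theta_j$ is the Wirtinger derivative. A beta integral gives

$$
\sum_j\int\frac{|\partial\pi/\partial\theta_j|^2}{\pi}=18m(m+2)\le54m^2 .
$$

The derivative $\partial\rho_\theta/\partial\theta_j=c|e_j\rangle\langle b|$ is traceless, and $c^2\langle e_j|\rho_\theta^{-1}|e_j\rangle\le9\lambda$. Cross terms therefore vanish in the following sum, leaving

$$
\sum_j\int\mathrm{tr}\,X_j^\dagger\omega^{-1}X_j\le54m^2+9mn\lambda. \tag{D2}
$$

The operators $O_j=|b\rangle\big(\langle e_j|+\theta_j\langle b|\big)$ annihilate the target. The vectors in parentheses have a Gram matrix of norm $1+\|\theta\|^2$, so $\sum_jO_j^\dagger O_j\le\frac{10}9P_x^\perp$. It follows that

$$
\sum_j\int\mathrm{tr}\,O_j\Phi(\omega)O_j^\dagger\le\tfrac{10}9\epsilon\bar p. \tag{D3}
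$$

The target has squared overlap at least $9/10$ with $b$. Since $\epsilon\le1/10$, the normalized output $\sigma$ satisfies $\|\sigma^{1/2}b\|\ge\frac9{10}-\frac1{10}$. In particular, $\langle b|\sigma|b\rangle\ge1/2$.

The density $\pi$ vanishes on the boundary, and $\partial O_j/\partial\theta_j=|b\rangle\langle b|$. Integration by parts gives

$$
\frac{m\bar p}2\le m\int\langle b|\Phi(\omega)|b\rangle=-\sum_j\int\sum_K\mathrm{tr}\big[(O_jK\omega^{1/2})(\omega^{-1/2}X_jK^\dagger)\big]. \tag{D4}
$$

Apply the Cauchy–Schwarz inequality and use $\sum_KK^\dagger K\le1$. The square of the right side is then at most the product of (D2) and (D3). Thus

$$
mp\le\epsilon\,(240m+40n\lambda). \tag{D5}
$$

For $\epsilon\le p/480$ this gives $n\ge mp/(80\lambda\epsilon)$. Since $m\ge D/3$, part (a) follows.

For a measure-and-prepare protocol, the Kraus operators can be chosen of rank one, with integrals replacing sums if necessary. Each term in (D4) then has the same modulus when $X_j$ is replaced by $X_j^\dagger$. In (D2), the quantity $9\lambda$ may therefore be replaced by

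$$
c^2\langle b|\rho_\theta^{-1}|b\rangle\le\frac{2c^2}{q}\le\frac{72\lambda^2}{\Lambda}.
$$

This proves part (b).

For $D\ge4$, the proof of (a) also works with $b=e_m$ and $\theta$ in the span of $e_1,\dots,e_{m-1}$. Then $\lambda\|x\|\ge1/3$. Hence the copy count in Result 1 is also optimal, up to a constant, among protocols with success probability $\Omega(\lambda^2\|x\|^2)$.

### 3. Dependence on the condition number

Let $\kappa\ge44$, so that $q\ge11\lambda$. Take $\theta=\pm e_1$ in (D1). The two affected eigenvalues move by at most $c^2/(q-2\lambda)\le\lambda$, so both states obey (1).

The two targets, proportional to $e_0\mp e_1$, are orthogonal. Measuring the projector onto one of them shows that the two outputs have root fidelity at most $2\sqrt\epsilon$.

For positive $2\times2$ matrices $R$ and $R'$, the squared root fidelity is $\mathrm{tr}\,RR'+2\sqrt{\det R\det R'}$. With $w=q+2\lambda$, the root fidelity of the two inputs is therefore

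$$
1-w+\sqrt{w^2-4c^2}\ge1-\frac{144\lambda^2}{\Lambda}\ge e^{-160\lambda^2/\Lambda}.
$$

Fidelity is multiplicative and cannot decrease under a channel. Hence $e^{-160n\lambda^2/\Lambda}\le2\sqrt\epsilon$, which is the first bound in (c).

For the second bound we use a two-point argument like that of Ref. [11]. Fix $\rho=\rho_0$ and take $b_\pm\propto(q+\mu)e_0\pm ce_1$. The targets are again orthogonal. Since $c/(q+\mu)\le12/\kappa$,

$$
\langle b_+|b_-\rangle\ge1-\frac{288}{\kappa^2}\ge e^{-340/\kappa^2}.
$$

A protocol using $N$ copies of $b$ must therefore satisfy $e^{-340N/\kappa^2}\le2\sqrt\epsilon$. This completes the proof of Result 3.
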